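\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\As[1]{\textbf{(#1)}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathcal{E}}
\newcommand\D{\mathcal{D}}
\newcommand\Dc{\mathcal{D}_{\circ}}
\newcommand\lD{\underline{\mathcal{D}}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathbb{D}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fw{\mathfrak{w}}
\newcommand\fX{\mathfrak{X}}
\newcommand\lab{\mathfrak{l}}
\newcommand\capa{\operatorname{cap}}
\newcommand\tto{\rightsquigarrow}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title{\textsf{A Short Proof of Dynamical Universality\\ for Random Matrices}}
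\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawamoto and Osada showed that strong local convergence of random point fields $\mu^N$ to $\mu$ forces the $\mu^N$-reversible diffusions in slowly growing windows to converge to the $\mu$-reversible diffusion, provided that the upper and lower Dirichlet forms of $\mu$ agree. We give a short proof of this theorem, for both unlabeled and labeled dynamics. The idea is to multiply the resolvent of a bounded function by one cut-off function of small energy. We use no cut-off Dirichlet forms, no labeled Dirichlet forms, and no theory of Mosco convergence on varying spaces. The quasi-Gibbs assumption and the uniform no-big-jump assumption turn out to be unnecessary. We also state three conventions that are implicit in the original work, and show that the theorem fails if any one of them is dropped.

\smallskip\noindent
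\textbf{Subclass:} MSC 60B20, MSC 60J46, MSC 60H10
\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{s:1}

The local eigenvalue statistics of a large random matrix forget most details of the model. For example, take $N$ particles on $\R$ with density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{k}e^{-NV(x_k)},
\]
and let $\mu^N$ be the random point field obtained by zooming in at a point of the bulk. For $\beta=1,2,4$ and a large class of $V$, the correlation functions of $\mu^N$ converge locally uniformly to those of the sine$_\beta$ random point field \cite{dkmvz,dg}. The natural reversible diffusion of the latter is Dyson's model \cite{o12}, the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{dyson}
dX^i(t)=dB^i(t)+\frac\beta2\lim_{R\to\infty}
\sum_{j\ne i,\ |X^i(t)-X^j(t)|<R}\frac{dt}{X^i(t)-X^j(t)} .
\end{equation}

Kawamoto and Osada \cite{ko} proved that static convergence of this kind implies convergence of the diffusions, when the $N$th system is confined to a slowly growing window. Their theorem concerns general random point fields $\mu^N$ and $\mu$. Its two main hypotheses are as follows.
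\begin{itemize}
\item[(I)] The local densities of $\mu^N$ converge uniformly to those of $\mu$, and the zeros of the limit densities have capacity zero.
\item[(II)] The upper and lower Dirichlet forms of $\mu$ coincide.
\end{itemize}
By \cite{kot}, (II) follows from uniqueness in law for the limit ISDE, under some regularity conditions.

The proof in \cite{ko} has three stages. Mosco convergence in the sense of Kuwae and Shioya \cite{ks} is first verified when the ratios of the densities converge uniformly. To allow for zeros, two doubly indexed schemes of cut-off Dirichlet forms are then built from the quasi-Gibbs property, their iterated limits are identified, and the first stage is repeated for them. Finally, convergence of paths is obtained from Dirichlet forms of $m$-labeled processes and a uniform no-big-jump condition \As{C3}. We know of no other proof. The present paper replaces these stages by three observations.
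\begin{enumerate}
\item Resolvents are Markovian, so only uniformly bounded functions matter. A bounded function can be multiplied by a cut-off of small energy at negligible cost. We therefore cut off functions instead of forms. The only comparison of $\mu^N$ with $\mu$ that we need is the one-sided inequality \eqref{key}.
\item The functions $\fs\mapsto(1+\int h^2d\fs)^{1/2}$ have bounded carr\'e du champ and embed the configuration space as a closed set in $\R^\N$. This gives tightness without labels.
\item A particle that never collides depends continuously on the unlabeled path. Labeled convergence is thus a deterministic consequence of unlabeled convergence.
\end{enumerate}

Several ingredients are borrowed. From \cite{ko} we take the slowly growing windows and the plan of using the upper form for the upper bound and the lower form for the lower bound. Capacitary cut-offs appear in \cite[Proposition 6.5]{ko}, where they identify a limit of forms, and a fixed-time version of the third observation is asserted in the proof of \cite[Lemma 8.1]{ko}. Cut-offs in the particle number go back to \cite{o96}. Convergence of minimizers is the standard argument of variational convergence \cite{mosco}, and we pass from resolvents to semi-groups as in \cite[Theorem VIII.20]{rs}. Tightness through the Lyons--Zheng decomposition \cite{lz} is a known method \cite{takeda}. Grothaus, Kondratiev, and R\"ockner \cite{gkr} used it on the configuration space, together with Mosco convergence, for potentials of Ruelle type. For convergence of energy forms in finite dimensions, see \cite{aks,uemura}. Finite-particle approximations of logarithmically interacting systems are studied under different hypotheses in \cite{ko18,al}.

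We have to be precise on three points that \cite{ko} leaves implicit. The window dynamics are the reflecting dynamics of the marginal of $\mu^N$. The diffusion coefficient does not depend on particles at infinity. If the underlying domain has a boundary, the limit particles do not reach it. The last two points are void for unit diffusion coefficient on $\R^d$, and the last follows from the hypotheses of the labeled theorem. Without any one of the three, the theorem is false (Section \ref{s:8}).

Section \ref{s:2} fixes the setting and Section \ref{s:3} states the theorems. The proofs occupy Sections \ref{s:4}--\ref{s:6}. Section \ref{s:7} is needed only for domains with boundary. Section \ref{s:8} discusses the three conventions.

\section{Preliminaries}\label{s:2}

We keep the names given to the assumptions in \cite{ko}. Numbered references to \cite{ko} follow the arXiv version.

\subsection{The upper and lower Dirichlet forms}\label{s:21}

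Let $S\subset\R^d$ be open and connected, and let $\fS$ be the space of configurations $\fs=\sum_i\delta_{s_i}$ on $S$ with the vague topology. We put $S_R=\{x\in S;\,|x|<R\}$, $\pi_R\fs=\fs(\cdot\cap S_R)$, $\fS_R^m=\{\fs;\,\fs(S_R)=m\}$, and $\la h,\fs\ra=\int h\,d\fs$. A random point field is a probability measure $\nu$ on $\fS$. We write $\nu(F)=\int F\,d\nu$, $\nu_R=\nu\circ\pi_R^{-1}$, and $\hat\nu(dx\,d\fs)=\fs(dx)\nu(d\fs)$.

Let $\Dc$ be the set of local smooth functions. That is, $f\in\Dc$ depends only on the particles in some compact $K\subset S$, and $f(\delta_{x_1}+\dots+\delta_{x_m})$ is smooth on $S^m$ for every $m$. For a particle $x$ of $\fs$, let $\nabla f(x,\fs)$ be the gradient of $f$ at $\fs$ with respect to that particle. The diffusion coefficient of that particle is a symmetric matrix $a(x,\fs)$. It is Borel in $(x,\fs)$ and satisfies $c^{-1}I\le a\le cI$ for a constant $c$. We set
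\[
\DD_R[f](\fs)=\frac12\int_{S_R}|a^{1/2}\nabla f|^2(x,\fs)\,\fs(dx),
\qquad \DD[f]=\lim_{R\to\infty}\DD_R[f],
\]
\[
\E^\nu(f)=\nu(\DD[f]),\qquad
\Dc^\nu=\{f\in\Dc\cap L^2(\nu);\ \E^\nu(f)<\infty\}.
\]
Our test functions, which do not depend on $\nu$, are
\[
\CC=\{g\in\Dc;\ g\text{ and }\DD[g]\text{ are bounded}\}.
\]

Fix a random point field $\mu$. We write $\E=\E^\mu$ and $\E_R(f)=\mu(\DD_R[f])$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

\smallskip\noindent
\As{A1} The form $f\mapsto\mu(1_{\fS_R^m}\DD_R[f])$ on $\Dc^\mu$ is closable on $L^2(\mu)$ for all $R,m\in\N$.
\smallskip

Sums and increasing limits of closable forms are closable \cite[Proposition I.3.7]{mr}. Hence $(\E,\Dc^\mu)$ and $(\E_R,\Dc^\mu)$ have closures $(\E,\D)$ and $(\E_R,\lD_R)$, with $\D\subset\lD_R$ and $\E_R\le\E$ on $\D$. The upper Dirichlet form is $(\E,\D)$, and the lower one is the increasing limit of $(\E_R,\lD_R)$. Their identity reads as follows.

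\smallskip\noindent
\As{A2} If $f\in\bigcap_R\lD_R$ and $\sup_R\E_R(f)<\infty$, then $f\in\D$ and $\E(f)=\sup_R\E_R(f)$.

\smallskip\noindent
\As{A3} For each $R\in\N$, $\int\fs(S_R)\,d\mu<\infty$, and on each $\fS_R^m$ the measure $\mu_R$ has a symmetric density $\sigma_R^m$ with respect to $dx_1\cdots dx_m/m!$.
\smallskip

By ellipticity, $\nabla$ extends to a closed operator from $\lD_R\subset L^2(\mu)$ to the space $H_R=L^2(S_R\times\fS,\frac12\hat\mu;\R^d)$, and $\E_R(f)=\|a^{1/2}\nabla f\|_{H_R}^2$. The bounded elements of $\lD_R$ form an algebra on which the Leibniz rule holds. For a Borel set $A\subset\fS$, we set
\[
\capa(A)=\inf\{\E(e)+\|e\|^2;\ e\in\D,\ 1_A\le e\le1\ \ \mu\text{-a.e.}\}.
\]
This set function is subadditive, as one sees by taking $e\vee e'$.

\subsection{The associated diffusions}\label{s:22}

The construction of the processes is part of the setting, here as in \cite{ko}. Suppose that $\nu$ has locally finite intensity and $(\E^\nu,\Dc^\nu)$ is closable. Then the closure is a local quasi-regular Dirichlet form and defines a $\nu$-reversible diffusion on $\fS$; see \cite{o96,mr00,kot}. Let $P_\nu$ be its stationary law on $W(\fS)=C([0,\infty);\fS)$. On $[0,T]$, this law is invariant under the time reversal $(\mathcal R_T\fw)(t)=\fw(T-t)$.

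We quote the Lyons--Zheng decomposition. Results of \cite{fot} apply to quasi-regular forms by \cite[Chapter VI]{mr}.

\begin{lemma}[{\cite{lz}, \cite[Sections 5.2 and 5.7]{fot}}]\label{l:lz}
For $f\in\Dc^\nu$ there is a continuous martingale additive functional $M^{[f]}$, linear in $f$, such that $P_\nu$-a.s.\ $\la M^{[f]}\ra_t=2\int_0^t\DD[f](\fw(u))\,du$ and
\begin{equation}\label{lz}
f(\fw(t))-f(\fw(0))=\tfrac12M^{[f]}_t+\tfrac12\big(M^{[f]}_{T-t}-M^{[f]}_T\big)\circ\mathcal R_T,
\quad 0\le t\le T.
\end{equation}
\end{lemma}

We denote the diffusion of $\mu$ by $\fX$. Let $W_{\mathrm{NE}}$ be the set of paths $\fw\in W(\fS)$ that never have a multiple point and can be written as $\fw(t)=\sum_i\delta_{w^i(t)}$ with all $w^i\in C([0,\infty);S)$. The labeled theorem uses the following.

\smallskip\noindent
\As{A4} $P_\mu$-a.e.\ path belongs to $W_{\mathrm{NE}}$ and has infinitely many particles.
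\smallskip

Two of the conventions mentioned in Section \ref{s:1} take the following form.

\smallskip\noindent
\As{K1} $\lim_{r\to\infty}a(x,\pi_r\fs)=a(x,\fs)$ for $\hat\mu$-a.e.\ $(x,\fs)$.

\smallskip\noindent
\As{K2} For each $R\in\N$, $\inf_L\capa\{\fs;\,\fs(S_R\setminus L)>0\}=0$, where $L$ runs over the compact subsets of $S$.

\smallskip\noindent
Condition \As{K1} holds if $a$ is continuous or local in $\fs$. Condition \As{K2} is trivial if $S=\R^d$. For general $S$ it follows from \As{A4}, by Proposition \ref{p:bd}.

\section{Main results}\label{s:3}

\subsection{Universality of unlabeled dynamics}\label{s:31}

Let $\mu^N$, $N\in\N$, be random point fields on $S$.

\smallskip\noindent
\As{B1} Each $\mu^N$ satisfies \As{A1} and \As{A3}. Its densities are denoted by $\sigma_R^{N,m}$.
\smallskip

For $r\in\N$ and $\nu=\mu^N_r$, let $(\E_r^N,\widetilde\D_r^N)$ be the closure of $(\E^\nu,\Dc^\nu)$ on $L^2(\nu)$, and let $\fX_r^N$ be its diffusion. This is the dynamics in the window $S_r$ with reflection at $|x|=r$; see Section \ref{s:81} for closability and for the comparison with \cite{ko}. Let $\D_r^N\subset\widetilde\D_r^N$ be the closure of the $\sigma[\pi_r]$-measurable elements of $\Dc^\nu$.

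There are three versions of the static convergence. Each is required for all $R\in\N$ and $m\ge0$. (The case $m=0$ concerns void probabilities. It follows from the others by Fatou's lemma unless $\mu$ charges the empty configuration.)

\smallskip\noindent
\As{B4} $\sigma_R^{N,m}/\sigma_R^m\to1$ in $L^\infty(S_R^m)$.

\smallskip\noindent
\As{B4$'$} $\sigma_R^m$ is continuous, and $\sigma_R^{N,m}-\sigma_R^m\to0$ in $L^\infty(S_R^m)$.

\smallskip\noindent
\As{B4$''$} The correlation functions $\rho^{N,m}$ of $\mu^N$ and $\rho^m$ of $\mu$ are continuous, and $\rho^{N,m}\to\rho^m$ uniformly on $S_R^m$. Moreover, $\rho^{N,m}\le C_R^m\,m^{b_Rm}$ on $S_R^m$, with constants $C_R<\infty$ and $0<b_R<1$.
\smallskip

Let $\mathrm{Cf}(S_R)$ be the configuration space over $S_R$ with its own vague topology. The closure in $\D$ of the $\sigma[\pi_R]$-measurable elements of $\Dc^\mu$ gives a Dirichlet form on $L^2(\mathrm{Cf}(S_R),\mu_R)$. Let $\mathrm{Cap}_R$ be its capacity.

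\smallskip\noindent
\As{ZC} For all $R,m\in\N$, the $m$-point configurations at which $\sigma_R^m$ vanishes form a set of zero $\mathrm{Cap}_R$-capacity.

\smallskip\noindent
All we use is that this set then has open neighborhoods $U\subset\mathrm{Cf}(S_R)$ with $\capa(\pi_R^{-1}U)$ arbitrarily small. We combine the cases into one assumption.

\smallskip\noindent
\As{G} Either \As{B4} holds, or \As{ZC} holds together with \As{B4$'$} or \As{B4$''$}.
\smallskip

Given $r_N\to\infty$, we say that $f_N\in L^2(\mu^N_{r_N})$ converges \emph{strongly} to $f\in L^2(\mu)$ if
\begin{equation}\label{strong}
\lim_{N\to\infty}\|f_N-g\|_{L^2(\mu^N_{r_N})}=\|f-g\|\quad\text{for all }g\in\CC .
\end{equation}
By the triangle inequality and the density of $\CC$ in $L^2(\mu)$, this is the strong convergence of \cite{ks}. In \cite{ko} the test functions are also multiplied by $[0,1]$-valued cut-offs that tend to $1$ in probability. This has no effect on \eqref{strong}.

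\smallskip\noindent
\As{B3} The $N$th process starts from $\xi_N\,d\mu^N_{r_N}$, the process $\fX$ starts from $\xi\,d\mu$, and $\xi_N\in L^2(\mu^N_{r_N})$ converges strongly to $\xi\in L^2(\mu)$.
\smallskip

For two forms, $(\E^1,\D^1)\le(\E^2,\D^2)$ means that $\D^1\supset\D^2$ and $\E^1\le\E^2$ on $\D^2$. Let $T_t$ be the semi-group of $(\E,\D)$.

\begin{theorem}\label{t:1}
Assume \As{A1}--\As{A3}, \As{K1}, \As{K2}, \As{B1}, and \As{G}. There is a non-decreasing sequence $r_N^*\to\infty$ in $\N$ such that the following holds for every sequence $r_N\to\infty$ in $\N$ with $r_N\le r_N^*$. Let $(\E^N,\D^N)$ be any Dirichlet forms on $L^2(\mu^N_{r_N})$ with
\begin{equation}\label{sand}
(\E^N_{r_N},\widetilde\D^N_{r_N})\le(\E^N,\D^N)\le(\E^N_{r_N},\D^N_{r_N}),
\end{equation}
and let $T^N_t$ be their semi-groups.

\noindent(1) If $f_N\to f$ strongly, then $T_t^Nf_N\to T_tf$ strongly for each $t\ge0$.

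\noindent(2) Markov processes with semi-groups $T_t^N$ that satisfy \As{B3} converge to $\fX$ in finite-dimensional distributions. This applies in particular to $\fX^N_{r_N}$.
\end{theorem}

\begin{theorem}\label{t:2}
Under the assumptions of Theorem \ref{t:1}, with $r_N$ as there and with \As{B3}, the processes $\fX^N_{r_N}$ converge to $\fX$ in law in $W(\fS)$.
\end{theorem}

\subsection{Universality of labeled dynamics}\label{s:32}

A label $\lab=(\lab^i)_i$ is a measurable enumeration of the particles of configurations without multiple points. Fix labels $\lab^N$ and $\lab$.

\smallskip\noindent
\As{C1} For $\mu$-a.e.\ $\fs$, we have $\lab^{N,i}(\fs_N)\to\lab^i(\fs)$ for each $i$ whenever $\fs_N\to\fs$ and no $\fs_N$ has a multiple point.

\smallskip\noindent
\As{C2} For each $N$, the stationary process $\fX^N_{r_N}$ belongs to $W_{\mathrm{NE}}$ almost surely.
\smallskip

We label the particles at time $0$ and follow them continuously. This turns $\fX^N_{r_N}$ and $\fX$ into $\mathbf X^N=(X^{N,i})_{i\in\N}$ and $\mathbf X=(X^i)_{i\in\N}$. Finite sequences are padded with a fixed constant path.

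\begin{theorem}\label{t:3}
Assume \As{A1}--\As{A4}, \As{K1}, \As{B1}, and \As{G}. Let $r_N$ be as in Theorem \ref{t:1}, and assume \As{B3}, \As{C1}, and \As{C2}. Then $\mathbf X^N$ converges to $\mathbf X$ in law in $C([0,\infty);S^\N)$.
\end{theorem}

\begin{remark}
(1) Theorem \ref{t:1} corresponds to Theorems 3.1, 3.3, and 3.4 of \cite{ko}, Theorem \ref{t:2} to Theorem 3.8, and Theorem \ref{t:3} to Theorem 3.5. We do not assume \As{B2}, \As{C3}, \As{QG}, or (3.12)--(3.16) of \cite{ko}. Theorem \ref{t:2} also allows collisions.

\noindent(2) When $\mu$ has a logarithmic derivative in the sense of \cite[\As{A5}]{ko}, the limit $\mathbf X$ solves the ISDE associated with $\mu$ \cite[Theorem 26]{o12}. For sine$_\beta$ with $\beta=1,2,4$, this is \eqref{dyson}. This identification and the criterion of \cite{kot} for \As{A2} concern $\mu$ alone. Both are quoted in \cite{ko}, and neither enters the proofs below.
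\end{remark}

\section{Cut-off functions}\label{s:4}

For $h\in C_c^\infty(S)$, let $q_h(\fs)=(1+\la h^2,\fs\ra)^{1/2}$. Since $\nabla q_h(x,\fs)=h(x)\nabla h(x)/q_h(\fs)$, we have
\begin{equation}\label{lip}
\DD[q_h]\le c\,\|\nabla h\|_\infty^2 ,
\end{equation}
whatever the number of particles. We fix a smooth $\theta:\R\to[0,1]$ with $\theta=1$ on $(-\infty,1]$ and $\theta=0$ on $[2,\infty)$.

\begin{lemma}\label{l:core}
(1) For every random point field $\nu$, the set $\CC$ is dense in $\Dc^\nu$ in the form norm.

\noindent(2) For every compact $K\subset S$, $\lim_{k\to\infty}\capa\{\fs;\,\fs(K)>k\}=0$.
\end{lemma}

\begin{proof}
Given $K$, take $h=1$ on $K$ and put $\chi_n=\theta(q_h/n)$. Then $\chi_n\to1$ pointwise, and $\DD[\chi_n]=O(n^{-2})$ uniformly by \eqref{lip}. Moreover, $\chi_n$ and its gradient vanish where $\fs(K)>4n^2$. The functions $1-\chi_n$ prove (2).

Let $f\in\Dc^\nu$ depend only on the particles in $K$. Then $f$ and $\DD[f]$ are bounded on $\{\fs(K)\le4n^2\}$, so $\chi_nf\in\CC$. Now (1) follows from dominated convergence and $\DD[f-\chi_nf]\le2(1-\chi_n)^2\DD[f]+2f^2\DD[\chi_n]$.
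\end{proof}

The function $g\circ\pi_r$ jumps when a particle crosses the sphere $|x|=r$. The lower forms of smaller balls do not see this jump.

\begin{lemma}\label{l:shell}
Let $R<r$ be in $\N$, and let $B=\{x\in S;\,r-\delta\le|x|\le r\}$ with $0<\delta<1$. For $g\in\CC$, the function $1_{\{\fs(B)=0\}}\,g(\pi_r\fs)$ belongs to $\lD_R$. Its gradient is $1_{\{\fs(B)=0\}}\nabla g(x,\pi_r\fs)$ for $x\in S_R$.
\end{lemma}

\begin{proof}
Let $g$ depend only on the particles in the compact set $K$. Take $[0,1]$-valued $h_j\in C_c^\infty(S_{r+1})$ that vanish on $S_R$, equal $1$ near $B\cap K$, and tend to $1_B$ pointwise. The function $g(\pi_r\fs)\prod_i(1-h_j(s_i))$ is local and smooth, because the product vanishes near the jumps of the first factor. It lies in $\Dc^\mu$ by \As{A3}. As $j\to\infty$, it converges boundedly to the stated function, and so does its gradient on $S_R$ to the stated gradient.
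\end{proof}

The next lemma is the only place where \As{G} and \As{K2} are used.

\begin{lemma}\label{l:key}
Under the assumptions of Theorem \ref{t:1}, for each $r\in\N$ there are $N_r\in\N$, a shell $B_r$ as in Lemma \ref{l:shell}, and $e_r\in\D$ with $0\le e_r\le1$ and $\E(e_r)\le r^{-2}$, with the following property. The function $\varphi_r=(1-e_r)1_{\{\fs(B_r)=0\}}$ satisfies $\mu(1-\varphi_r)\le2/r$, and
\begin{equation}\label{key}
\mu(\varphi_r\cdot F\circ\pi_r)\le(1+r^{-1})\,\mu^N_r(F)
\quad\text{for all }N\ge N_r\text{ and all Borel }F\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
First, \As{B4$''$} implies \As{B4$'$}. Indeed, the inclusion--exclusion formula \cite[Section 5.4]{dvj} reads
\[
\sigma_R^{N,m}(\mathbf x)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{S_R^n}\rho^{N,m+n}(\mathbf x,\mathbf y)\,d\mathbf y ,
\]
and likewise for $\mu$. The series converges uniformly in $(N,\mathbf x)$ because $b_R<1$.

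We choose a compact $L\subset S$ by \As{K2}, and then $k$ by Lemma \ref{l:core}~(2). Under \As{B4} we put $U=\emptyset$. Otherwise we choose by \As{ZC} an open $U\subset\mathrm{Cf}(S_r)$ containing the zeros of $\sigma_r^1,\dots,\sigma_r^k$. These choices can be made so that
\[
A=\{\fs(S_r\setminus L)>0\}\cup\{\fs(L)>k\}\cup\pi_r^{-1}U
\]
has $\capa(A)<r^{-2}$. Take $e_r\in\D$ with $1_A\le e_r\le1$ and $\E(e_r)+\|e_r\|^2\le r^{-2}$. By \As{A3}, we can take the width $\delta$ of $B_r$ so small that $\mu(\fs(B_r)>0)\le1/r$. Then $\mu(1-\varphi_r)\le2/r$.

Where $\varphi_r\ne0$, the configuration $\pi_r\fs$ has $m\le k$ particles, and their positions lie in
\[
K_m=\Big\{\mathbf x\in L^m;\ |x_i|\le r-\delta\text{ for all }i,\ \ \sum_i\delta_{x_i}\notin U\Big\}.
\]
For large $N$ we have $\sigma_r^m\le(1+r^{-1})\sigma_r^{N,m}$ a.e.\ on $K_m$ for all $m\le k$. This is immediate under \As{B4}, and for $m=0$. Under \As{B4$'$}, it holds because $\sigma_r^m$ is continuous and positive on the compact set $K_m$. Integrating $F$ gives \eqref{key}.
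\end{proof}

\begin{remark}
Under \As{B4}, one may replace \As{K2} by the property that $1_{\{\fs(S_r)\le k\}}$ lies in $\lD_r$ with zero energy for all $r,k$. This property is used tacitly in \cite[Lemma 5.4]{ko}. One takes this indicator as $1-e_r$; below we only need $e_r\in\lD_R$ and $\E_R(e_r)\le r^{-2}$ for $R<r$.
\end{remark}

\section{Proof of Theorem \ref{t:1}}\label{s:5}

We take $N_r$ strictly increasing and set $r_N^*=\max\{r;\,N_r\le N\}$, with $r_N^*=1$ for $N<N_1$. Let $r_N\le r^*_N$ tend to infinity. From now on we abbreviate $r=r_N$ and $\nu_N=\mu^N_{r_N}$, and $\|\cdot\|_N$ is the norm of $L^2(\nu_N)$. We regard elements of $L^2(\nu_N)$ as $\sigma[\pi_r]$-measurable functions on $\fS$.

If $0\le F\le1$ and $N\ge N_1$, Lemma \ref{l:key} gives $\mu(F\circ\pi_r)\le\nu_N(F)+3/r$. The same holds for $1-F$. Hence
\begin{equation}\label{tv}
\nu_N(F_N)-\mu(F_N)\to0
\quad\text{for uniformly bounded, $\sigma[\pi_r]$-measurable }F_N .
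\end{equation}

We write $f_N\tto f$ if the $f_N$ are $\sigma[\pi_r]$-measurable, uniformly bounded, and converge to $f$ in $L^2(\mu)$. This relation respects sums and products. By \eqref{tv}, it does not depend on the choice of uniformly bounded $\nu_N$-versions, and it implies $\nu_N(f_N)\to\mu(f)$. If $f$ is bounded and continuous, then $f\circ\pi_r\tto f$. If $g\in\CC$, then $g\circ\pi_r=g$ for large $N$.

\subsection{Convergence of resolvents}

Let $G^N$ and $G$ be the resolvents of order $1$ of $(\E^N,\D^N)$ and $(\E,\D)$.

\begin{proposition}\label{p:res}
If $f_N\tto f$, then $G^Nf_N\tto Gf$.
\end{proposition}

\begin{proof}
Let $|f_N|\le M$. The functions $u_N=G^Nf_N$ and $u=Gf$ are the unique minimizers of
\[
J_N(v)=\E^N(v)+\|v-f_N\|_N^2\ \text{ on }\D^N,\qquad
J(v)=\E(v)+\|v-f\|^2\ \text{ on }\D .
\]
Since $G^N$ is Markovian, we can take $|u_N|\le M$.

\emph{Upper bound.} Let $g\in\CC$. For large $N$, \eqref{sand} gives $g\in\D^N$ and $\E^N(g)=\nu_N(\DD[g])$. By \As{K1}, $\DD[g]\circ\pi_r\tto\DD[g]$. Thus $J_N(u_N)\le J_N(g)\to J(g)$. As $\CC$ is dense in $\D$,
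\begin{equation}\label{up}
\limsup_{N\to\infty}J_N(u_N)\le J(u).
\end{equation}

\emph{Cut-off.} By \eqref{sand} and Lemma \ref{l:core}~(1), there are $g_N\in\CC$ with
\[
|g_N|\le M+1,\qquad\|g_N-u_N\|_N\le1/N,\qquad\nu_N(\DD[g_N])\le\E^N(u_N)+1/N .
\]
For the first bound, we compose an approximation with a smooth $1$-Lipschitz function that is bounded by $M+1$ and is the identity on $[-M,M]$. We set
\[
v_N=\varphi_r\cdot g_N\circ\pi_r .
\]
By \eqref{tv} and $\mu(1-\varphi_r)\to0$, we have $\|v_N-u_N\|\to0$ and $\|u_N-f_N\|_N^2=\|v_N-f\|^2+o(1)$. So it suffices to prove that $v_N\to u$ in $L^2(\mu)$. Every subsequence has a further subsequence along which
\[
v_N\to v\text{ weakly in }L^2(\mu),\qquad\E^N(u_N)\to\alpha,\qquad\|v_N-f\|^2\to\beta .
\]
We work along such a subsequence. Then $\|v-f\|^2\le\beta$, and $\alpha+\beta\le J(u)$ by \eqref{up}.

\emph{Lower bound.} Fix $R$, and let $r>R$. By Lemma \ref{l:shell} and the Leibniz rule, $v_N\in\lD_R$ and
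\[
\nabla v_N(x,\fs)=\varphi_r(\fs)\nabla g_N(x,\pi_r\fs)-1_{\{\fs(B_r)=0\}}\,g_N(\pi_r\fs)\nabla e_r(x,\fs).
\]
Put $a_r(x,\fs)=a(x,\pi_r\fs)$. We use $\varphi_r^2\le\varphi_r$ and \eqref{key} with $F=\DD[g_N]$ for the first term, and $a_r\le c^2a$ for the second. This gives
\begin{equation}\label{low}
\|a_r^{1/2}\nabla v_N\|_{H_R}\le\big\{(1+r^{-1})(\E^N(u_N)+N^{-1})\big\}^{1/2}+\frac{c(M+1)}r
\ \longrightarrow\ \alpha^{1/2}.
\end{equation}
In particular, $\nabla v_N$ is bounded in $H_R$. The graph of a closed operator is weakly closed, so $v\in\lD_R$ and $\nabla v_N\to\nabla v$ weakly. By \As{K1}, $a_r^{1/2}\to a^{1/2}$ boundedly and a.e., so $a_r^{1/2}\nabla v_N\to a^{1/2}\nabla v$ weakly as well. Hence \eqref{low} yields $\E_R(v)\le\alpha$. Since $R$ is arbitrary, \As{A2} gives $v\in\D$ and $\E(v)\le\alpha$.

We now have $J(u)\le J(v)\le\alpha+\beta\le J(u)$. Therefore $v=u$ and $\beta=\|u-f\|^2$. So $v_N-f$ converges weakly to $u-f$ with convergence of norms, and hence strongly.
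\end{proof}

\subsection{Convergence of semi-groups and proof of Theorem \ref{t:1}}

Let $f_N\tto f$ with $|f_N|\le M$, and let $t>0$. Iterating Proposition \ref{p:res}, we get $p(G^N)f_N\tto p(G)f$ for every polynomial $p$. The function $\psi(z)=e^{t(1-1/z)}$, with $\psi(0)=0$, is continuous on $[0,1]$. We have $T^N_t=\psi(G^N)$ and $T_t=\psi(G)$. Take $p$ with $|p-\psi|\le\varepsilon$ on $[0,1]$. The spectral theorem gives
\[
\|T_t^Nf_N-p(G^N)f_N\|_N\le\varepsilon M,\qquad\|T_tf-p(G)f\|\le\varepsilon M .
\]
Since $|T^N_tf_N|\le M$, \eqref{tv} shows that $\limsup_N\|T_t^Nf_N-T_tf\|\le2\varepsilon M$. Thus
\begin{equation}\label{sg}
f_N\tto f\quad\text{implies}\quad T_t^Nf_N\tto T_tf .
\end{equation}

To prove (1), let $f_N\to f$ strongly, and let $g,g'\in\CC$. By \eqref{sg}, $\|T^N_tg'-g\|_N\to\|T_tg'-g\|$. The semi-groups are contractions, so \eqref{strong} gives
\[
\limsup_{N\to\infty}\big|\,\|T^N_tf_N-g\|_N-\|T_tf-g\|\,\big|\le2\|f-g'\| .
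\]
Letting $g'\to f$ proves (1).

To prove (2), let $0\le t_1<\dots<t_k$, and let $f_1,\dots,f_k$ be bounded and continuous on $\fS$. For the $N$th process, the expectation of $\prod_jf_j(\fw(t_j))$ is $\nu_N(\xi_NF_N)$, where
\[
F_N=T^N_{t_1}\big(f_1\,T^N_{t_2-t_1}(f_2\cdots T^N_{t_k-t_{k-1}}f_k)\big)
\]
and each $f_j$ is read as $f_j\circ\pi_r$. For $\fX$ it is $\mu(\xi F)$, with $F$ defined in the same way from $T_t$. By \eqref{sg}, $F_N\tto F$. So $\nu_N(gF_N)\to\mu(gF)$ for $g\in\CC$, and \As{B3} gives
\[
\limsup_{N\to\infty}|\nu_N(\xi_NF_N)-\mu(\xi F)|\le2\|\xi-g\|\prod_j\|f_j\|_\infty .
\]
Letting $g\to\xi$ proves (2). \qed

\section{Proof of Theorems \ref{t:2} and \ref{t:3}}\label{s:6}

\begin{proof}[Proof of Theorem \ref{t:2}]
By Theorem \ref{t:1}, only tightness remains. Under \As{B3}, an event $A$ has probability at most $\|\xi_N\|_NP_{\nu_N}(A)^{1/2}$, and $\|\xi_N\|_N$ is bounded. So it is enough to treat the stationary laws $P_{\nu_N}$.

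Let $h\in C_c^\infty(S)$. By \As{B1} and \eqref{lip}, $q_h\in\Dc^{\nu_N}$. Lemma \ref{l:lz}, \eqref{lip}, and the Burkholder--Davis--Gundy inequality give
\[
\int|q_h(\fw(t))-q_h(\fw(u))|^4\,dP_{\nu_N}\le C_h|t-u|^2
\]
with $C_h$ independent of $N$. The law of $q_h(\fw(0))$ converges by \eqref{tv}. By Kolmogorov's criterion, the processes $q_h(\fw(\cdot))$ are tight in $C([0,\infty);\R)$.

Choose $h_1,h_2,\ldots\in C_c^\infty(S)$ such that the $q_{h_j}$ separate the points of $\fS$ and each compact subset of $S$ lies in some $\{h_j=1\}$. A set of configurations on which every $q_{h_j}$ is bounded is relatively compact. Hence $(q_{h_j})_j$ is a homeomorphism of $\fS$ onto a closed subset of $\R^\N$. It identifies $W(\fS)$ with a closed subset of $C([0,\infty);\R)^\N$. Tightness of all coordinates therefore implies tightness in $W(\fS)$.
\end{proof}

\begin{lemma}\label{l:label}
Let $\fw_N\to\fw$ in $W(\fS)$, where $\fw$ never has a multiple point. Let $w_N,w\in C([0,\infty);S)$ be such that $w_N(t)$ is a particle of $\fw_N(t)$ and $w(t)$ is a particle of $\fw(t)$ for all $t$. If $w_N(0)\to w(0)$, then $w_N\to w$ uniformly on each $[0,T]$.
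\end{lemma}

\begin{proof}
For all small $\varepsilon>0$ and all $t\le T$, the closed $\varepsilon$-ball around $w(t)$ lies in $S$ and contains no other particle of $\fw(t)$. Otherwise, compactness of $[0,T]$ and vague continuity would produce a multiple point.

Fix such an $\varepsilon$. Suppose that $\max_{t\le T}|w_N(t)-w(t)|\ge\varepsilon$ for infinitely many $N$. By the intermediate value theorem, along a subsequence there are $t_N\to t$ in $[0,T]$ with $|w_N(t_N)-w(t_N)|=\varepsilon$ and $w_N(t_N)\to x$. Then $|x-w(t)|=\varepsilon$, so $x\in S$. Since $\fw_N(t_N)\to\fw(t)$ vaguely, $x$ is a particle of $\fw(t)$. This contradicts the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Condition \As{K2} holds, trivially if $S=\R^d$ and by Proposition \ref{p:bd} otherwise. By Theorem \ref{t:2} and Skorokhod's representation, we may suppose that $\fX^N_{r_N}\to\fX$ almost surely in $W(\fS)$. The initial laws are absolutely continuous with respect to the stationary ones, so the properties in \As{A4}, \As{C1}, and \As{C2} hold almost surely. Fix $i$. For large $N$ the $N$th system has at least $i$ particles, and $X^{N,i}(0)\to X^i(0)$ by \As{C1}. By Lemma \ref{l:label}, $X^{N,i}\to X^i$ locally uniformly. This holds for every $i$, which is convergence in $C([0,\infty);S^\N)$.
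\end{proof}

\section{A sufficient condition for \As{K2}}\label{s:7}

\begin{proposition}\label{p:bd}
Assume \As{A1}, \As{A3}, and \As{A4}. Then \As{K2} holds.
\end{proposition}

\begin{proof}
We work under $P_\mu$ and first show that only finitely many particles visit $S_R$ during $[0,T]$. Take a $[0,1]$-valued $g\in C_c^\infty(\R^d)$ with $g=1$ on $S_R$. Enumerate the open rational balls $D_n$ whose closed doubles $2\overline D_n$ lie in $S$. Take $h_n\in C_c^\infty(2D_n)$ with $h_n=g$ on $D_n$. Put $f_n=\eta(\la h_n,\cdot\ra)\in\Dc^\mu$, where $\eta\in C_c^\infty(\R)$ is the identity on $[-1,2]$.

Call $n$ \emph{good} for $(i,t)$ if $X^i(t)\in D_n$ and $\fX(t)(2\overline D_n)=1$. This is an open condition in $t$. When it holds, $f_n(\fX(t))=g(X^i(t))$, and the gradient of $f_n$ is $\nabla g$ at $X^i(t)$ and zero at the other particles. By \As{A4}, a least good index $n_i(t)$ exists. We set
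\[
M^i_t=\sum_n\int_0^t1_{\{n_i(u)=n\}}\,dM^{[f_n]}_u .
\]
This is a continuous martingale with $\la M^i\ra_T\le c\int_0^T|\nabla g(X^i(u))|^2du$. By Doob's inequality, stationarity, and \As{A3},
\begin{equation}\label{sum}
\sum_i\sup_{t\le T}|M^i_t|^2<\infty\quad\text{a.s.}
\end{equation}

On any interval on which $n$ is good for $i$, the bracket of $M^i-M^{[f_n]}$ is constant. Hence so is $M^i-M^{[f_n]}$ \cite[Proposition IV.1.13]{ry}. The same holds for the reversed path, in which the $i$th trajectory carries some label $j(i)$; here $j$ is a bijection. We cover $[0,T]$ by finitely many such intervals and add up the increments of \eqref{lz} to get
\[
g(X^i(t))-g(X^i(0))=\tfrac12M^i_t+\tfrac12\big(\widehat M^{j(i)}_{T-t}-\widehat M^{j(i)}_T\big),
\qquad\widehat M^k=M^k\circ\mathcal R_T .
\]
By \eqref{sum} for both directions of time, $\sup_{t\le T}|g(X^i(t))-g(X^i(0))|\to0$ as $i\to\infty$. By \As{A3}, $g(X^i(0))=0$ for large $i$. So only finitely many particles visit $S_R$ during $[0,T]$, and by \As{A4} their trajectories lie in a compact subset of $S$.

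Let $L_n$ be a compact exhaustion of $S$, and let $\tau_n$ be the hitting time of the open set $O_n=\{\fs(S_R\setminus L_n)>0\}$. We have shown that $\tau_n\to\infty$ almost surely. The equilibrium potential of $O_n$ is $e_n(\fs)=E_\fs[e^{-\tau_n}]$, and $\capa(O_n)=\E(e_n,1)+\mu(e_n)$; see \cite[Lemmas 2.1.1 and 4.2.1]{fot}. Hence $\capa(O_n)=\int e^{-\tau_n}dP_\mu\to0$.
\end{proof}

\section{Examples concerning the conventions}\label{s:8}

In the examples below all processes are stationary. The Poisson field with Lebesgue intensity satisfies \As{A1}--\As{A3}; it is the case of zero potential in \cite{kot}.

\subsection{The window dynamics}\label{s:81}

In \cite[(3.2)]{ko}, the window form is introduced by restricting the lower form of $\mu^N$ to window-measurable functions. It is then treated as the form of the marginal $\mu^N_r$. This happens in the reflected equation (3.23), in the smooth approximation in Lemma 5.4, and in Section 8 of \cite{ko}. We have taken the second description as the definition.

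The two can differ, and the theorem is false for the first. Let $S=\R$, $a=1$, and let $\mu$ be the Poisson field. Under $\mu^N$, take a Poisson configuration on $(-N,N)$, and add a uniform point of $(N+1,N+2)$ exactly when $\fs((0,1))$ is odd. Then $\mu^N_R=\mu_R$ for $N\ge R$, so \As{B4} holds. The parity of $\fs((0,1))$ agrees $\mu^N$-a.s.\ with a local smooth function that detects the added point and has zero energy. So the restricted form conserves this parity in every window, whereas independent Brownian motions do not.

For completeness, we check that \As{B1} makes our window form closable. Let $\nu=\mu^N_r$ and $g_k\in\Dc^\nu$, with $g_k\to0$ in $L^2(\nu)$ and $\nabla g_k\to V$ in $L^2(\hat\nu)$. Fix $m\ge1$ and $h\in C_c^\infty(S_r)$. Let $U_k(\fs)$ be the sum of $g_k(\sum_i\delta_{x_i})\prod_ih(x_i)$ over the $m$-point subconfigurations of $\fs$. Take $[0,1]$-valued $h_j\in C_c^\infty(S_r)$ equal to $1$ on compact sets that contain $\operatorname{supp}h$ and exhaust $S_r$. The functions $U_k\,\theta(\la h_j,\cdot\ra-m+1)\in\Dc^{\mu^N}$ agree with $U_k$ on $\fS^m_r$, together with their gradients. They tend boundedly to $1_{\fS^m_r}U_k$ as $j\to\infty$. So \As{A1} for $\mu^N$ gives $V\prod_ih(x_i)=0$ on $\fS_r^m$, and hence $V=0$.

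\subsection{The diffusion coefficient}

Let $\mu$ be the Poisson field on $\R$, and let $\mu^N$ be its restriction to $(-N,N)$. Let $a=1$ on finite configurations and $a=2$ on infinite ones. All assumptions of Theorem \ref{t:1} hold except \As{K1}. The window dynamics converge to Brownian motions of variance $t$, whereas the particles of $\fX$ have variance $2t$.

\subsection{The boundary of $S$}

Let $S=(0,1)$ and $a=1$. Then $S_R=S$ for all $R$, so \As{A2} is automatic and windows play no role. Let $Y_0,Y_1,\dots$ be independent, with a common continuous density supported in $[1,2]$. We set
\[
\gamma(t)=\sum_{0\le i<t}\delta_{x_i(t)},\qquad x_i(t)=8^{-t}Y_i\min(1,t-i),\qquad t>1 .
\]
Let $\lambda_0$ be the law of $\gamma$ at an independent time with density $e^{1-t}$ on $(1,\infty)$. Let $\lambda_1$ be its image under $x\mapsto1-x$, and let $\lambda_2$ be the Poisson field with intensity $x^2dx$. For $0<\kappa<1/2$ and $N\ge2$, we set
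\[
\mu=\tfrac{1-\kappa}2(\lambda_0+\lambda_1)+\kappa\lambda_2,\qquad
\mu^N=\mu(\,\cdot\mid\fs(S)\le N).
\]
The densities of $\mu$ are continuous, bounded, and positive. Thus \As{A1}, \As{A3}, \As{B1}, \As{B4}, \As{B4$'$}, and \As{ZC} hold, as does \As{B2} of \cite{ko}. Below, $C$ denotes constants independent of $\kappa$ and $N$.

For $f\in\CC$, the function $t\mapsto f(\gamma(t))$ is Lipschitz. For large $t$ it equals the value $f(0)$ at the empty configuration. Since $\sum_i|\dot x_i(t)|^2\le Ct\,64^{-t}$, the Cauchy--Schwarz inequality gives $|\lambda_0(f)-f(0)|^2\le C\lambda_0(\DD[f])$. The same holds for $\lambda_1$. Hence
\begin{equation}\label{res}
|\lambda_0(f)-\lambda_1(f)|^2\le C\E(f)\quad\text{for all }f\in\D .
\end{equation}

Take a pointwise convergent sequence of non-negative $h_N\in C_c^\infty((0,\frac12))$ with $h_N=1$ on $[8^{-N},\frac14]$ and $\int h_N'(x)^2x^2dx\le C$. Put $f_N=1-\theta(2\la h_N,\cdot\ra)$. On $\{\fs(S)\le N\}$, this function equals $1$ for $\lambda_0$-a.e.\ $\fs$ and $0$ for $\lambda_1$-a.e.\ $\fs$, with zero gradient in both cases. So $\E^{\mu^N}(f_N)\le C\kappa$, and $f=\lim f_N$ has $\lambda_0(f)=1$ and $\lambda_1(f)=0$.

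Suppose that the finite-dimensional distributions converge. As $\mu^N\to\mu$ in total variation, we obtain, for all $t>0$,
\[
\int|f(\fw(t))-f(\fw(0))|^2dP_\mu
=\lim_{N\to\infty}\int|f_N(\fw(t))-f_N(\fw(0))|^2dP_{\mu^N}\le2tC\kappa .
\]
By \cite[Lemma 1.3.4]{fot}, $f\in\D$ and $\E(f)\le C\kappa$. For small $\kappa$ this contradicts \eqref{res}. So Theorem \ref{t:1}, like \cite[Theorem 3.1]{ko}, needs some condition at $\partial S$.

\end{document}
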